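\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Exact and Minimax Inference for Attributable Effects\\
without a Second Type of Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A case$^2$ study estimates how many cases a treatment caused by comparing
them with a second type of case. The comparison is biased if the treatment
causes the second type, moves people between types, or is confounded with
type. We show that for a treatment with transient effects the second type is
unnecessary, provided each case reports a recent treatment history. We
construct controls by splicing together the histories of later cases. They
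give a lower prediction limit for the attributable effect that is valid in
finite samples. It allows arbitrary stable confounding, effect
heterogeneity, serial dependence of treatment, and calendar trends in both
treatment and outcome. It allows fatal events and uses nothing observed
after an event. One parameter $\Gamma$ bounds the remaining, time-varying
bias. Under an overlap condition, the limit falls short of the attributable
effect by order $\sqrt n+m+(\Gamma-1)n$, where $n$ is the expected number of
cases without treatment and $m$ is the scale on which overlap holds. No
valid limit or estimator improves on this order. We also derive sharp
population bounds, which for $\Gamma=1$ shrink to a point exponentially
fast. A worked example illustrates the results.
\end{abstract}

\section{Introduction}

\subsection{Background: Case-Only Data, Attributable Effects, and the
Second Type of Case}

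Death registries, crash databases and adverse event systems record events
but not the people to whom nothing happened. The attributable effect is the
number of recorded events that the treatment caused (Rosenbaum, 2001, 2002).
To infer it from such data, the case$^2$ design compares the events of
interest, called narrow cases, with marginal cases that the treatment is
believed not to affect. Rosenbaum (2005) gave exact inference for this
design and explained why it fails when treatment can alter the type of a
case.

Chen, Ye and Small (2024) address three ways in which the comparison can
fail. Treatment may cause marginal cases, it may change a case's type, and
the two types may differ in unobserved covariates. They attach a sensitivity
parameter to each, and leave the formal calibration of the first two open.
Their bound depends on the product of the three parameters, and the table of
treatment by type cannot separate this product from an effect. The
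underlying question is therefore whether cases alone can reveal the
attributable effect when no type of case can be trusted as a reference.

\subsection{Motivating Example: Episodes of Violence and Suicide}

Chen, Ye and Small study violent behavior and suicide, with accidental
deaths as marginal cases. Violence plausibly causes accidents too, and it
may influence whether a death is classified as suicide. Suppose instead that
violent episodes are dated, and that we ask how many suicides were triggered
in the weeks following an episode.

It is tempting to compare each decedent's last weeks with earlier weeks, but
episodes cluster in time, and both violence and suicide have trends. One
might correct for trends using people who died later. If the treatment has
an effect, however, those people were selected partly for their later
episodes, so their earlier histories are unrepresentative. The effect may
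also vary greatly between people, and nobody has a history after death. Our
method accommodates all of these features at once.

\subsection{Our Contribution, Prior Work, and Outline}

We use one type of case and the treatment history preceding each event.
Proposition~\ref{prop:id} gives sharp bounds on the expected attributable
effect. Proposition~\ref{prop:control} shows how to turn later cases into
controls. Our main results are Theorem~\ref{thm:valid}, a finite-sample
prediction limit that needs no model for treatment or its effects, and
Theorem~\ref{thm:rate}, which determines the minimax accuracy and shows that
this limit attains it. In particular, root-$n$ accuracy is possible even
though each person and each calendar time contributes at most one event and
has its own unknown baseline risk.

Using a case's own past originates with the case-crossover design of Maclure
(1991). Its usual estimators are biased by trends in treatment (Suissa,
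1995; Greenland, 1996) and can be biased by serial dependence (Vines and
Farrington, 2001). The formal analysis of Shahn, Hern\'an and Robins (2023)
justifies the design under a constant effect, a rare outcome and no trend in
treatment. Comparisons with later cases go back at least to Prentice,
Vollmer and Kalbfleisch (1984), and Wang et al.\ (2011) use them to adjust
for trends. Section~\ref{sec:example} shows that this adjustment can
increase the bias.

The self-controlled case series (Farrington, 1995; Farrington and Whitaker,
2006) has the same baseline model as ours at $\Gamma=1$, but it models the
effect and uses treatment after the event. The closest earlier work is
Farrington, Whitaker and Hocine (2009). They remove the need for post-event
treatment by means of unbiased estimating equations, for point exposures,
rare events, and parametric exposure and age effects. Most recently, Denz et
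al.\ (2026) cancel arbitrary time effects by symmetric pairing. They require
a constant effect and recurrent events, and they list terminal events and
departures from parallel trends as open problems. Our results cover both. To
our knowledge, no earlier case-only method has finite-sample validity or a
minimax guarantee with unrestricted effects and trends.

Several tools are borrowed. Proposition~\ref{prop:id} extends the return
time formula of Kac (1947) to a nonstationary setting, and each step of its
recursion is the bound on a mean used by Yadlowsky et al.\ (2022). The
controls adapt coupling from the past (Propp and Wilson, 1996), with
observed cases in place of simulated moves. For $\Gamma>1$ they use the
duality between the biased voter model and branching, coalescing particles.
The prediction limit uses the test of Gaffke (2005), whose validity was
proved by Vlassis and Thomas (2026).

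Section~\ref{sec:notation} sets up the model, Section~\ref{sec:method}
states the results, Section~\ref{sec:example} works through an example, and
Section~\ref{sec:discussion} discusses limitations. All proofs are in the
supplementary materials.

\section{Notation and Review: Attributable Effects and Hidden Bias over
Time}\label{sec:notation}

\subsection{Notation and Setting}

The study runs over $[0,T]$. A \emph{path} is a step function
$x:[0,T]\to\{0,1\}$. We call a person \emph{treated} at $t$, and write
$x(t)=1$, if an exposure can affect that person's risk at $t$. Thus any
carry-over period counts as treated time. After an event, the path is the
one the person would have followed without it. That part is never observed
or used.

The database holds $N$ narrow cases. Case $c$ has an event time $t_c$ and a
path $X_c$, which is recorded on $[t_c-\ell,t_c]\cap[0,T]$ for a fixed
look-back $\ell$. Write $Z_c=X_c(t_c)$, and call $c$ treated or untreated
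according to $Z_c$. Event times are distinct. Times grouped into periods can
be spread at random within each period.

A \emph{baseline case} is a narrow event that would have occurred had the
person been untreated at that moment. Let there be $N_0$ of them. The
untreated recorded cases are exactly the untreated baseline cases. The
attributable effect is
\[
A=N-N_0 .
\]
The treatment has a \emph{nonnegative effect} if every baseline case is
recorded, as Chen, Ye and Small also assume. Then $A$ counts the remaining
recorded cases, which we call \emph{caused}. These include events that the
treatment converted from another type into the narrow type. We assume
nothing about other types of event.

\subsection{Sensitivity Analysis: Time-Varying Hidden Bias}

\begin{assumption}\label{ass}
Given $N_0$ and the times of the baseline cases, their paths are
independent, and a baseline case at time $s$ has path law $P_s$. For each
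$t$ there is a probability law $\nu_t$ such that, for all
$s\in[t,t+\ell]\cap[0,T]$, the density $dP_s/d\nu_t$ is proportional to a
function with values in $[1,\Gamma]$.
\end{assumption}

The event times may have any joint distribution, and $\nu_t$ is
unrestricted. We write
\[
u(t)=\nu_t\{x:x(t)=0\}.
\]
This is the untreated fraction of the population, weighted by baseline risk.

To interpret $\Gamma$, let people be independent and identically
distributed, each with at most one event. Let a latent variable $\omega$
describe a person, including the path. Suppose the baseline hazard is
$\lambda(\omega)h(s)r(s,\omega)$, where $\lambda$ and $h$ are arbitrary and
$1\le r\le\Gamma_1$. The factor $\lambda$ absorbs all stable confounders,
$h$ absorbs all common trends, and $r$ is time-varying hidden bias. Let
$S(s\mid\omega)$ be the probability of being event-free at $s$. Suppose that
the risk of an event within any window of length $\ell$ is at most
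$\epsilon$. A baseline case at $s$ has density proportional to $\lambda rS$,
and $S(s\mid\omega)/S(t\mid\omega)\in[1-\epsilon,1]$. Hence
Assumption~\ref{ass} holds with
\begin{equation}\label{eq:gamma}
\Gamma=\Gamma_1/(1-\epsilon),
\end{equation}
where $\nu_t$ is the path law weighted by $\lambda(\omega)S(t\mid\omega)$.
Only the risk within one window enters. For recurrent Poisson events and
fixed paths, $\Gamma=\Gamma_1$.

\subsection{Review of Gaffke's Test}

Let $D=(D_0,\ldots,D_M)$ be uniform on the probability simplex, and let
$\P_D$ denote probability over $D$ alone. We use Theorem~1 of Vlassis and
Thomas (2026) in the following rescaled form. If $Y_1,\ldots,Y_M$ are
independent, nonnegative and independent of $D$, with $\E Y_i\le\mu$ for
every $i$, then for $0<\beta<1$,
\begin{equation}\label{eq:gaffke}
\P\Big[\,\P_D\Big\{\sum_{i=1}^M D_iY_i\le\mu\Big\}\le\beta\Big]\le\beta .
\end{equation}

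\section{A Sensitivity Analysis Framework with One Type of
Case}\label{sec:method}

\subsection{Sharp Bounds from Return Times}

We first show why the problem is solvable. In this subsection time consists
of periods $1,\ldots,T$, with $x(0)=0$ by convention. The expected number of
baseline cases in period $s$ with path $x$ is $h_s\rho_s(x)\nu(x)$, where
$h_s>0$, $1\le\rho_s\le\Gamma$, and $\nu$ is a probability law. Nobody is
treated in $K$ consecutive periods. Effects may have either sign.

Let $q_s>0$ be the expected number of untreated cases in period $s$. Let
$Q_s(r)$ be the fraction of them whose previous untreated period was $r$,
and assume $Q_s(s-1)\ge p>0$ for all $s$. Fix $1\le t\le T-K+1$. Put
$f^\pm(r)=0$ for $r<t$ and $f^\pm(t)=1$. For $s>t$ define
\[
f^-(s)=\min_{1\le a_r\le\Gamma}
\frac{\sum_r a_rQ_s(r)f^-(r)}{\sum_r a_rQ_s(r)},
\]
and define $f^+$ by the same recursion with a maximum. Finally, let
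$u^-=\min f^-(s)$ and $u^+=\max f^+(s)$, both over $T-K<s\le T$.

\begin{proposition}\label{prop:id}
The expected number $\mu_t$ of treated baseline cases in period $t$
satisfies
\[
q_t\,\frac{1-u^+}{\Gamma u^+}\ \le\ \mu_t\ \le\
\Gamma q_t\,\frac{1-u^-}{u^-}.
\]
The endpoints are the infimum and supremum of $\mu_t$ over all models with
the given $(q_s,Q_s)_{s\le T}$. If $\Gamma=1$, then
$u^+-u^-\le(1-p^K)^{\lfloor(T-t)/K\rfloor}$.
\end{proposition}

Subtracting $\mu_t$ from the expected number of treated cases gives the
expected attributable effect in period $t$. For $\Gamma=1$ the recursion has
a simple reading. Start near the end of the study, pick a random untreated
case from the current period, and jump to that person's previous untreated
period. Repeat. The chance of landing on $t$ is the untreated fraction of
the population at $t$, up to an exponentially small error. If the jumps have
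the same law in every period, its limit is the reciprocal of the mean jump,
which is Kac's formula.

\subsection{Constructing Controls from Later Cases}

We return to the general setting, in which there may be too few cases at any
time to estimate $Q_s$. The idea is as follows when $\Gamma=1$. Take a path
drawn from $\nu_t$ and a baseline case at a time $s>t$. If both are
untreated at $s$, exchange their paths. This does not change their joint
law, and it does nothing when the case is treated. So we can make these
exchanges without knowing which treated cases were caused. Repeated
exchanges, made backward in time, erase the influence of the starting path.
To allow for an unknown starting path and for $\Gamma>1$, we carry a set of
candidates.

Fix $M\ge1$ in advance and put $k=\lceil\Gamma\rceil$. Independently give
each recorded case a uniform label $(b,i)\in\{1,2\}\times\{1,\ldots,M\}$ and
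a coin that shows heads with probability $1/\Gamma$. Call $b$ its
\emph{fold} and $(b,i)$ its \emph{stream}. For a time $t$, compute
$U_{bi}(t)$ from the cases of stream $(b,i)$ in $(t,t+\ell]$ as follows.

\begin{enumerate}
\item If fewer than $k$ of these cases are untreated, set $U_{bi}(t)=0$ and
stop. Otherwise let $\sigma$ be the time of the $k$-th last untreated one.
Form a \emph{panel} from all of these cases, treated or not, whose times are
at least $\sigma$.
\item Visit the untreated cases in $(t,\sigma)$ from latest to earliest. At
case $c$, do nothing if every panel member was treated at $t_c$. Otherwise,
if the coin of $c$ shows heads, replace all members who were untreated at
$t_c$ by $c$. If it shows tails, add $c$ and remove nobody.
\item Set $U_{bi}(t)=1$ if every member of the final panel was untreated at
$t$. Otherwise set $U_{bi}(t)=0$.
\end{enumerate}

These steps use only recorded histories. The result behaves like the
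untreated indicator of a control drawn from $\nu_t$, and errs only in the
safe direction.

\begin{proposition}\label{prop:control}
Under Assumption~\ref{ass} and a nonnegative effect, there are variables
$U^*_{bi}(t)\in\{0,1\}$ with $U_{bi}(t)\le U^*_{bi}(t)$ that depend only on
the baseline cases in stream $(b,i)$ and their coins. Given the times and
labels of all baseline cases, $\E U^*_{bi}(t)\le u(t)$.
\end{proposition}

\subsection{Inference for Attributable Effects}

Fix $\eta\in(0,1]$ and $\alpha\in(0,1)$. On $[0,1]$ define
\[
g(v)=\begin{cases}1/v,&v\ge\eta,\\ 2/\eta-v/\eta^2,&v<\eta,\end{cases}
\qquad
\psi(1,v)=vg(v),\qquad \psi(0,v)=-\Gamma(1-v)g(v).
\]
When the untreated fraction $v$ is at least $\eta$, a treated case scores
one. An untreated case then subtracts $\Gamma(1-v)/v$, a bound on the number
of treated baseline cases that it represents. The prediction limit takes
three more steps.

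\begin{enumerate}\setcounter{enumi}{3}
\item Score each fold $b$ with controls from the other fold:
\[
V_b(t)=\sum_{i=1}^M D_iU_{3-b,i}(t),\qquad
\Psi_b(D)=\sum_{c\text{ in fold }b}\psi\{Z_c,V_b(t_c)\}.
\]
\item Let $L_b=\inf\{y:\P_D(\Psi_b(D)\le y)\ge\alpha/3\}$.
\item Report $\{A\ge L\}$, where
$L=L_1+L_2-(\Gamma/\eta)\sqrt{2N\log(3/\alpha)}$.
\end{enumerate}

\begin{theorem}\label{thm:valid}
Under Assumption~\ref{ass} and a nonnegative effect,
$\P(A\ge L)\ge1-\alpha$ for every $M$ and $\eta$. The number, times and
paths of the caused cases may depend in any way on the baseline cases.
\end{theorem}

Theorem~\ref{thm:valid} needs no overlap, mixing or stationarity. Some
overlap is needed for $L$ to be informative, since we cannot learn the
baseline risk of people who are always treated.

\subsection{Minimax Accuracy}

Fix $\eta,\delta\in(0,1/6]$ and $R\ge1$. For an integer $n\ge2$, $1\le m\le
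n$ and $1\le\Gamma\le2$, let $\mathcal P$ be the class of models with the
following properties.

\begin{itemize}
\item[(a)] The baseline cases form a Poisson process with intensity
$H(ds)P_s(dx)$ that satisfies Assumption~\ref{ass}. The measure $H$ has no
atoms, and $H([0,T])\le n$.
\item[(b)] For every $s$, $\pi(s):=P_s\{x(s)=0\}\ge\eta$. All $P_s$ are
carried by a set $\mathcal X$ such that, for $x,y\in\mathcal X$ and every
interval $I$ with $H(I)\ge m$,
\[
H\{s\in I:x(s)=y(s)=0\}\ge\delta H(I).
\]
\item[(c)] The effect is nonnegative. The caused cases form an independent
Poisson process with paths in $\mathcal X$, and their times have intensity
at most $RH$.
\end{itemize}

The last condition in (b) says that any two people share some untreated time
in each stretch containing $m$ expected baseline cases. It holds if nobody
is treated for more than a fraction $(1-\delta)/2$ of such a stretch. No
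smoothness in time is imposed.

We also define a point estimator. Run steps 1--3 on the untreated cases
only, with $\Gamma$ set to one. For a case $c$, let $\bar U_c$ be the average
of the $M$ controls from the other fold at $t_c$. Put
\[
\hat A=N-\sum_{c:\,Z_c=0}g(\bar U_c).
\]

\begin{theorem}\label{thm:rate}
Let $M=\lceil\max(m,\sqrt n)\rceil$ and $r_n=\sqrt n+m+(\Gamma-1)n$. There
are positive constants $C,C_0,c_0,n_0$, depending only on
$\alpha,\eta,\delta,R$, for which the following statements hold. In (i) and
(ii), suppose that $\ell=T$, or that $H((t,t+\ell])\ge C_0M\log n$ for all
$t\le T-\ell$.
\begin{itemize}
\item[(i)] For every model in $\mathcal P$, $\E(A-L)_+\le Cr_n$.
\item[(ii)] Under (a) and (b) alone, with effects of any size and either
sign, $\E|\hat A-A|\le Cr_n$.
\item[(iii)] Let $\ell=T$ and $n\ge n_0$. Every $L'$ with
$\P(A\ge L')\ge1-\alpha$ throughout $\mathcal P$, and every estimator $A'$,
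satisfy
\[
\sup_{\mathcal P}\E(A-L')_+\ge c_0r_n,\qquad
\sup_{\mathcal P}\E|A'-A|\ge c_0r_n .
\]
\end{itemize}
\end{theorem}

The three terms of $r_n$ are sampling error, the unidentified end of the
study, and time-varying bias. When $\Gamma=1$ and $m\le\sqrt n$, the error
has order $\sqrt n$, and a look-back covering order $\sqrt n\log n$ cases
suffices.

The outcome need not be rare. Consider a Poisson sample of people from the
model leading to \eqref{eq:gamma}, with $\Gamma_1=1$ and $m\le\sqrt n$.
Suppose that every window has $H$-measure of order $\sqrt n\log n$, and that
no person's hazard exceeds a fixed multiple of $H(ds)/n$. Then
$\epsilon=O(n^{-1/2}\log n)$. The error is $O(\sqrt n\log n)$ even if a
fixed fraction of the population dies during the study.

Part (ii) also applies to each type of case separately, whenever that type
satisfies (a) and (b). The net effect of treatment on marginal cases, which
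a case$^2$ study must assume away or bound, can then be estimated.

\section{Worked Example: Trends in Both Treatment and
Outcome}\label{sec:example}

\subsection{Analysis and Results}

Consider five periods and four groups, which carry $10\%$, $20\%$, $20\%$
and $50\%$ of the baseline risk. They are treated in periods $\{1,3,5\}$,
$\{2,4\}$, $\{3\}$ and never, respectively. Treatment triples the rate of
events, and $\Gamma=1$. Table~\ref{tab} lists expected counts and the bounds
of Proposition~\ref{prop:id} with $K=2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccccc}
\toprule
Period&1&2&3&4&5\\
\midrule
Baseline cases (unobserved)&1000&2000&500&1500&1000\\
Treated cases&300&1200&450&900&300\\
Untreated cases&900&1600&350&1200&900\\
\quad treated in the previous period&0&200&100&450&200\\
\midrule
True attributable effect&200&800&300&600&200\\
Bounds, rounded&$[197,200]$&$[794,852]$&$[240,306]$&$[557,900]$&\\
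\bottomrule
\end{tabular}
\caption{Expected counts and bounds on the expected attributable effect.}
\label{tab}
\end{table}

Let $\beta_s$ be the fraction of untreated cases in period $s$ who were
treated in period $s-1$. The recursion becomes
$1-u(s-1)=\beta_su(s)$. Starting from no knowledge of $u(5)$, it gives
$1-u(2)\in[5/28,17/84]$. The rate ratio in period 2 therefore lies between
$2.96$ and $3.45$.

\subsection{Comparison with Crossover Estimators}

The case-crossover estimator compares periods 2 and 1 among the cases of
period 2. It gives $1200/200=6$. The same ratio among the cases of period 3
is $100/150$, so adjusting by future cases gives $9$. The true value is $3$.
The adjustment fails because the first group is overrepresented in period 3,
where treatment caused some of its events. These are population values, so
the biases persist in large samples.

\section{Summary and Discussion}\label{sec:discussion}

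Recent treatment histories can replace the second type of case. They remove
the assumptions that treatment neither causes marginal cases nor changes a
case's type, and they remove stable confounding. The resulting inference is
valid in finite samples and has the minimax order of accuracy.

The method requires dated exposures and a known bound on the duration of
their effects. The survey item analyzed by Chen, Ye and Small gives only a
frequency for the last year of life, so we have not reanalyzed their data.
Time-varying confounding remains a matter for sensitivity analysis. The
choice of $M$ affects accuracy but not validity, and the optimal choice uses
the orders of $m$ and $n$. Finally, Theorem~\ref{thm:rate} concerns rates.
The constants in $L$ are conservative, and we do not claim that $L$ attains
the bounds of Proposition~\ref{prop:id} exactly when $\Gamma>1$.

\section*{References}
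{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Chen, K., Ye, T. and Small, D. S. (2024). Sensitivity analysis for
attributable effects in case$^2$ studies. arXiv preprint.

Denz, R., Saatkamp, F., Meiszl, K. and Timmesfeld, N. (2026). The symmetric
pair matching design: a self-controlled method with automatic adjustment for
time effects. arXiv:2608.25979.

Farrington, C. P. (1995). Relative incidence estimation from case series for
vaccine safety evaluation. \emph{Biometrics} 51.

Farrington, C. P. and Whitaker, H. J. (2006). Semiparametric analysis of
case series data. \emph{J. R. Stat. Soc. C} 55.

Farrington, C. P., Whitaker, H. J. and Hocine, M. N. (2009). Case series
analysis for censored, perturbed, or curtailed post-event exposures.
\emph{Biostatistics} 10.

Gaffke, N. (2005). Three test statistics for a nonparametric one-sided
hypothesis on the mean of a nonnegative variable. \emph{Math. Methods
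Statist.} 14.

Greenland, S. (1996). Confounding and exposure trends in case-crossover and
case-time-control designs. \emph{Epidemiology} 7.

Kac, M. (1947). On the notion of recurrence in discrete stochastic
processes. \emph{Bull. Amer. Math. Soc.} 53.

Maclure, M. (1991). The case-crossover design: a method for studying
transient effects on the risk of acute events. \emph{Am. J. Epidemiol.} 133.

Prentice, R. L., Vollmer, W. M. and Kalbfleisch, J. D. (1984). On the use of
case series to identify disease risk factors. \emph{Biometrics} 40.

Propp, J. G. and Wilson, D. B. (1996). Exact sampling with coupled Markov
chains and applications to statistical mechanics. \emph{Random Structures
Algorithms} 9.

Rosenbaum, P. R. (2001). Effects attributable to treatment: inference in
experiments and observational studies with a discrete pivot.
\emph{Biometrika} 88.

Rosenbaum, P. R. (2002). Attributing effects to treatment in matched
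observational studies. \emph{J. Amer. Statist. Assoc.} 97.

Rosenbaum, P. R. (2005). Attributable effects in case$^2$-studies.
\emph{Biometrics} 61.

Shahn, Z., Hern\'an, M. A. and Robins, J. M. (2023). A formal causal
interpretation of the case-crossover design. \emph{Biometrics} 79.

Suissa, S. (1995). The case-time-control design. \emph{Epidemiology} 6.

Vines, S. K. and Farrington, C. P. (2001). Within-subject exposure
dependency in case-crossover studies. \emph{Stat. Med.} 20.

Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for
means of nonnegative random variables. arXiv:2607.08415.

Wang, S., Linkletter, C., Maclure, M., et al. (2011). Future cases as
present controls to adjust for exposure trend bias in case-only studies.
\emph{Epidemiology} 22.

Yadlowsky, S., Namkoong, H., Basu, S., Duchi, J. and Tian, L. (2022). Bounds
on the conditional and average treatment effect with unobserved confounding
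factors. \emph{Ann. Statist.} 50.

}

\newpage
\begin{center}\Large Supplementary Materials\end{center}

\section*{Proof of Proposition \ref{prop:id}}

\emph{Validity.} Under $\nu$, let $u_s$ be the probability that $x(s)=0$.
Let $\tau(s)$ be the probability that $s$ is the last untreated period, so
$\tau$ is supported on $J=\{T-K+1,\ldots,T\}$. Let $\tilde Q_s(r)$ be the
probability that the previous untreated period is $r$, given $x(s)=0$. We
have $Q_s(r)\propto\tilde Q_s(r)\bar\rho_s(r)$, where $\bar\rho_s(r)$ is an
average of $\rho_s$. Hence $\tilde Q_s(r)\propto a_rQ_s(r)$ with
$a_r=\Gamma/\bar\rho_s(r)\in[1,\Gamma]$.

An untreated period is either the last one or the predecessor of exactly one
later untreated period. Therefore
\[
u_r=\tau(r)+\sum_{s>r}u_s\tilde Q_s(r),\qquad 1\le r\le T.
\]
The visiting probabilities of the decreasing Markov chain with initial law
$\tau$ and kernel $\tilde Q$ solve the same triangular system, so they equal
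$u_r$. This does not require $\nu$ to be Markov. If $\tilde f(s)$ is the
probability that the chain started at $s$ visits $t$, induction on $s$ gives
$f^-\le\tilde f\le f^+$. Thus $u_t=\sum_s\tau(s)\tilde f(s)$ lies in
$[u^-,u^+]$. The bounds follow because $\mu_t/q_t$ is within a factor
$\Gamma$ of $(1-u_t)/u_t$.

\emph{Sharpness.} For $s>t$ choose weights $a_r=a_{s,r}$ that attain
$f^-(s)$, and for $s\le t$ choose constant weights. Let $\tilde
Q_s(r)\propto a_{s,r}Q_s(r)$, and let $\tau$ have full support on $J$. Run
the chain until it reaches zero. Let $\nu$ be the law of the path that is
untreated exactly at the visited periods. It has no $K$ consecutive treated
periods, and every $u_s$ is positive because unit steps are possible.

For $s\ne t$ set $\rho_s(x)=\Gamma/a_{s,r}$ when $x(s)=0$ and the previous
untreated period is $r$, and set $\rho_s(x)=1$ when $x(s)=1$. Set
$\rho_t(x)=\Gamma^{x(t)}$. Choose each $h_s$ to match $q_s$. This model
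reproduces every $(q_s,Q_s)$ and has $\mu_t=\Gamma q_t(1-u_t)/u_t$. As
$\tau$ concentrates on a minimizer of $f^-$, we get $u_t\to u^-$. For the
lower endpoint use $f^+$ and $\rho_t(x)=\Gamma^{1-x(t)}$.

\emph{Contraction.} Let $\Gamma=1$, write $f=f^\pm$, and let
$I_j=\{j,\ldots,j+K-1\}$ for $j\ge t-K+1$. Since $f(j+K)$ is an average of
values on $I_j$, the oscillation of $f$ on $I_j$ is nonincreasing in $j$. A
chain started in $I_{j+K}$ must enter $I_j$, and it enters at $j+K-1$ with
probability at least $p^K$. So the oscillation on $I_{j+K}$ is at most
$1-p^K$ times that on $I_j$. Iterate from $I_{t-K+1}$ to $I_{T-K+1}=J$.
\qed

\section*{Proof of Proposition \ref{prop:control}}

Condition on the baseline times and labels. Fix a stream and a time $t$, and
write $\nu=\nu_t$. Let the stream's baseline cases in $(t,t+\ell]$ have
times $s_1<\cdots<s_r$ and paths $X_1,\ldots,X_r$. If $r<k$, then $U(t)=0$
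and we put $U^*(t)=0$. Assume now that $r\ge k$.

Let $F_j$ be the operation of step 2 for case $j$, acting on sets of paths.
It is the identity if that case is treated. Each $F_j$ commutes with unions,
and so preserves inclusion. Put
\[
S^*=F_1\circ\cdots\circ F_{r-k}(\{X_{r-k+1},\ldots,X_r\}),
\]
and let $U^*(t)$ indicate that all members of $S^*$ are untreated at $t$.

\emph{Domination.} We may assume that step 1 forms a panel. There are $k$
untreated cases at or after $\sigma$, and they are baseline cases. Hence
$s_{r-k+1}\ge\sigma$. By the nonnegative effect, every baseline case with
$s_j\ge\sigma$ belongs to the initial panel. Since $F_j$ can add only $X_j$,
the set obtained after applying the maps with $s_j\ge\sigma$ is contained in
that panel. The remaining maps are those of step 2. So $S^*$ is contained in
the final panel, and $U(t)\le U^*(t)$.

\emph{Expectation.} Let $G_j(x)$ indicate that all members of
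$F_1\circ\cdots\circ F_j(\{x\})$ are untreated at $t$, with
$G_0(x)=1-x(t)$. Then $G_j(x)=G_{j-1}(x)$ unless $x(s_j)=X_j(s_j)=0$. In
that event $G_j(x)$ equals $G_{j-1}(X_j)$ on heads, and
$G_{j-1}(x)G_{j-1}(X_j)$ on tails. Condition on the first $j-1$ paths and
coins, and put
\[
a_z=\nu\{x:x(s_j)=0,\ G_{j-1}(x)=z\},\qquad z=0,1.
\]
The path $X_j$ has density $\rho/\kappa$, where $1\le\rho\le\Gamma$ and
$\kappa=\int\rho\,d\nu$. The integral $\int G_j\,d\nu$ differs from $\int
G_{j-1}\,d\nu$ in only two situations.
\begin{itemize}
\item If case $j$ is untreated and $G_{j-1}(X_j)=0$, it falls by $a_1$. This
has probability at least $a_0/\kappa$.
\item If case $j$ is untreated, $G_{j-1}(X_j)=1$ and the coin shows heads,
it rises by $a_0$. This has probability at most
$\Gamma^{-1}\cdot\Gamma a_1/\kappa$.
\end{itemize}
The expected change is at most zero. Hence $\theta=\int G_{r-k}\,d\nu$
satisfies $\E\theta\le u(t)$.

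Finally, $U^*(t)=\prod_{j>r-k}G_{r-k}(X_j)$. Given $G_{r-k}$, the factors
are independent. If $\theta=0$ they vanish almost surely. Otherwise each has
mean at most $(1+o/\Gamma)^{-1}$, where $o=(1-\theta)/\theta$. Since
$k\ge\Gamma$, we have $(1+o/\Gamma)^k\ge1+o=1/\theta$. Thus
$\E U^*(t)\le\E\theta\le u(t)$. \qed

\section*{Proof of Theorem \ref{thm:valid}}

The function $g$ is convex, nonincreasing and continuously differentiable.
The function $vg(v)=1-(1-v/\eta)_+^2$ is concave and nondecreasing. Since
$\psi(0,v)=\Gamma\{vg(v)-g(v)\}$, both functions $\psi(z,\cdot)$ are
concave, nondecreasing, continuously differentiable and at most one.

Condition on the baseline times and labels, and index the baseline cases by
$j$. Write $u_j=u(t_j)$. Let $A_b$ be the number of caused cases in fold
$b$, and let $S_b=\sum_{j\text{ in fold }b}\psi(Z_j,u_j)$.

Condition further on the baseline paths in fold $b$. With sums over the
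baseline cases of that fold, put
\[
c_j=\partial_v\psi(Z_j,u_j)\ge0,\qquad
Y_i=\sum_jc_jU^*_{3-b,i}(t_j),\qquad \mu=\sum_jc_ju_j .
\]
Different streams contain different baseline cases. By
Proposition~\ref{prop:control}, the $Y_i$ are therefore independent and
nonnegative, with means at most $\mu$. Each caused case scores at most one.
Concavity and $U\le U^*$ give, for every $D$,
\[
\Psi_b(D)\le A_b+S_b+\sum_jc_j\{V_b(t_j)-u_j\}
\le A_b+S_b+\sum_{i=1}^MD_iY_i-\mu .
\]
By \eqref{eq:gaffke}, with probability at least $1-\alpha/3$ we have
$\P_D\{\Psi_b(D)\le A_b+S_b\}>\alpha/3$, and then $L_b\le A_b+S_b$. The
exceptional event depends only on the baseline cases and their labels and
coins, so the behavior of the caused cases is irrelevant.

Now condition only on the baseline times and labels. The terms of $S_1+S_2$
are independent. Assumption~\ref{ass} with $t=s=t_j$ gives
$u_j\P(Z_j=1)\le\Gamma(1-u_j)\P(Z_j=0)$, so each term has mean at most zero.
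Its two possible values differ by
$g(u_j)\{u_j+\Gamma(1-u_j)\}\le2\Gamma/\eta$. By Hoeffding's inequality,
\[
S_1+S_2\le(\Gamma/\eta)\sqrt{2N_0\log(3/\alpha)}
\]
with probability at least $1-\alpha/3$. Since $N_0\le N$ and $A_1+A_2=A$, a
union bound over the three events completes the proof. \qed

\section*{Proof of Theorem \ref{thm:rate}}

Below, $C$ denotes constants depending only on $\alpha,\eta,\delta,R$. The
streams are independent and identically distributed. Within one stream, the
baseline times have intensity $H/(2M)$. A \emph{block} is an interval of
$H$-measure $M$, so it contains $1/2$ expected baseline cases of the stream.
The \emph{heads rule} is the operation of step 2 when the coin shows heads.
Treated cases leave a set unchanged under this rule.

\subsection*{Step 1: Contraction over a block}

Let a nonempty finite set $S$ of labelled paths from $\mathcal X$ move
backward through a block, ending as $S'$. Suppose that some baseline cases,
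called \emph{regular}, act by the heads rule, and that untreated regular
cases have intensity at least $\eta H/(16M)$. Suppose that every other
baseline case adds at most one member, and that the expected number of those
cases is at most $\beta$. With $\gamma=e^{-1/2}\eta\delta/16$, we claim
\begin{equation}\label{eq:drift}
\E(|S'|-1)\le(1-\gamma)(|S|-1)+\beta .
\end{equation}

The heads rule never increases the size. Fix $x\in S$. Suppose the block
contains exactly one baseline case, which is regular and untreated and
occurs at $s$. Then the size falls by at least
$\sum_{y\in S\setminus\{x\}}\mathbf 1\{x(s)=y(s)=0\}$. The probability of
this event with the case in $ds$ is at least $e^{-1/2}\eta H(ds)/(16M)$.
Since $M\ge m$, condition (b) shows that the expected fall is at least
$\gamma(|S|-1)$. This proves \eqref{eq:drift}.

\subsection*{Step 2: A single particle}

For each stream, start an extra path, drawn independently from $P_T$, at
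time $T$. Move it backward by applying the heads rule at every baseline case
of the stream. Let $\xi(t)$ be the resulting path after processing the cases
later than $t$. Let $W(t)$ indicate that $\xi(t)$ is untreated at $t$, and
put $\bar u(t)=\E W(t)$.

Take $t<t'$ and run two copies from any two values of $\xi(t')$. Apply
\eqref{eq:drift} with all baseline cases regular and $\beta=0$. The copies
differ at $t$ with probability at most
$(1-\gamma)^{\lfloor H((t,t'])/M\rfloor}$. This bounds the oscillation of
$\E\{W(t)\mid\xi(t')\}$. Since $W(t')$ is a function of $\xi(t')$,
\begin{equation}\label{eq:cov}
|\operatorname{cov}\{W(t),W(t')\}|\le
(1-\gamma)^{\lfloor H((t,t'])/M\rfloor}.
\end{equation}

\subsection*{Step 3: Comparison with the controls}

Fix $t$, and put $t^+=\min(t+\ell,T)$ and $d(t)=H((t,t^+])$. We show that
for some $\gamma_1>0$, depending only on $\eta$ and $\delta$,
\begin{equation}\label{eq:compare}
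\E|U(t)-W(t)|+|\bar u(t)-\pi(t)|\le
Ce^{-\gamma_1d(t)/M}+C(\Gamma-1).
\end{equation}

For $s\in[t,t^+]$, Assumption~\ref{ass} gives $\nu_t/\Gamma\le
P_s\le\Gamma\nu_t$. So we may generate each baseline path in this window
from a mixture that gives weight $1/\Gamma$ to $\nu_t$. Call a case regular
if it comes from that component and its coin shows heads. This has
probability at least $\Gamma^{-2}\ge1/4$, and regular paths are independent
draws from $\nu_t$. Also $\nu_t\{x(s)=0\}\ge\eta/2$. Thus untreated regular
cases have the intensity required in Step 1, and we may take
$\beta=\Gamma-1\ge(1-\Gamma^{-2})/2$.

Start a second particle $\zeta$ at $t^+$ with an independent draw from
$\nu_t$. Move it by the heads rule at regular cases only. Each move
exchanges two independent draws from $\nu_t$ when both are untreated, so
$\zeta$ keeps the law $\nu_t$. It is therefore untreated at $t$ with
probability $u(t)$, and $|u(t)-\pi(t)|\le\Gamma-1$.

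Split $(t,t^+]$ into two intervals of equal $H$-measure, and write $d=d(t)$.
Let $E$ be the event that the later half contains at least $k$ untreated
cases of the stream. Their number is Poisson with mean at least
$\eta d/(4M)$. Since $k\le2$, we have $\P(E^c)\le2e^{-\eta d/(8M)}$.

On $E$, define a set $S$ as follows. At $t^+$ it contains $\xi(t^+)$ and
$\zeta$. In the later half, add every case of the stream and remove nobody.
In the earlier half, apply the heads rule at regular cases, and add every
other baseline case. At the midpoint, $S$ contains both particles and the
panel of the algorithm. Each later operation preserves these inclusions.
Hence, if $|S|=1$ at $t$, the variables $U(t)$, $W(t)$ and the untreated
indicator of $\zeta$ coincide.

At the midpoint, $\E(|S|-1)\le1+(1+R)d/(4M)$. The earlier half is
independent of the later half, and it consists of $\lfloor d/(2M)\rfloor$
blocks and a remainder. By \eqref{eq:drift}, at time $t$,
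\[
\E\{(|S|-1)\mathbf 1_E\}\le
(1-\gamma)^{\lfloor d/(2M)\rfloor}\Big\{1+\frac{(1+R)d}{4M}\Big\}
+(\Gamma-1)(1+1/\gamma).
\]
Together with the bound on $\P(E^c)$, this proves \eqref{eq:compare}.

Take $C_0=1/\gamma_1$. For $t>T-\ell$ we have $d(t)=H((t,T])$, and these
times contribute at most $M/\gamma_1$ to $\int e^{-\gamma_1d(t)/M}H(dt)$.
Under the look-back condition, the remaining times contribute at most one.
The $H$-integral of the left side of \eqref{eq:compare} is therefore at most
$Cr_n$.

\subsection*{Step 4: Proof of (i)}

Fix $b$, and for a function $v$ write
$\Phi(v)=\sum_{c\text{ in fold }b}\psi\{Z_c,v(t_c)\}$. Let $W_1,\ldots,W_M$
be the processes of Step 2 for the other fold, and put
$V^\circ=\sum_{i\ge1}D_iW_i$. These processes and the controls are
independent of fold $b$, whose times have intensity at most $(1+R)H$. Each
$\psi(z,\cdot)$ has a bounded Lipschitz derivative. Taking expectations over
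$D$ as well as the data, Step 3 gives
\[
\E|\Phi(V_b)-\Phi(V^\circ)|+\E|\Phi(\bar u)-\Phi(\pi)|\le Cr_n .
\]

Since $\pi\ge\eta$, each caused case contributes exactly one to $\Phi(\pi)$.
Thus $\Phi(\pi)-A_b$ is a Poisson sum of bounded terms over baseline cases.
A term at time $s$ has mean $-(\Gamma-1)\{1-\pi(s)\}$. Hence
\[
\E|\Phi(\pi)-A_b|\le C\{\sqrt n+(\Gamma-1)n\}.
\]

It remains to compare $V^\circ$ with $\bar u$. We have
\[
V^\circ-\bar u=\sum_{i\ge1}D_i(W_i-\bar u)-D_0\bar u,\qquad
\E D_i^2=\frac{2}{(M+1)(M+2)}.
\]
It follows that $\E\{V^\circ(t)-\bar u(t)\}^2\le C/M$. A first-order
expansion gives
\[
\Phi(V^\circ)-\Phi(\bar u)=\sum_{i\ge1}D_iB_i+B_0,\qquad
B_i=\sum_{c\text{ in fold }b}
\partial_v\psi\{Z_c,\bar u(t_c)\}\,\{W_i(t_c)-\bar u(t_c)\}.
\]
Here $B_0$ collects the $D_0$ term and the quadratic remainder, so
$\E|B_0|\le Cn/M$. Given fold $b$ and $D$, the variables $B_1,\ldots,B_M$
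are independent with mean zero. Summing \eqref{eq:cov} over pairs of points
of the Poisson process in fold $b$ gives $\E B_i^2\le C(n+nM)$. Hence
$\E(\sum_{i\ge1}D_iB_i)^2\le Cn$.

Since $n/M\le\sqrt n$, these bounds yield $\E|\Psi_b(D)-A_b|\le Cr_n$. By
the definition of $L_b$, we have $\P_D\{\Psi_b(D)\le L_b\}\ge\alpha/3$, and
so
\[
(A_b-L_b)_+\le(3/\alpha)\,\E_D|\Psi_b(D)-A_b|.
\]
Summing over $b$ and using $\E\sqrt N\le\sqrt{(1+R)n}$ proves (i).

\subsection*{Step 5: Proof of (ii)}

The controls for $\hat A$ use only untreated cases, with $k=1$ and all coins
showing heads. Steps 1--3 apply to them unchanged and involve only baseline
cases. Repeat Step 4 with $\psi(1,v)=0$, $\psi(0,v)=-g(v)$, $D_0=0$ and
$D_i=1/M$. Only untreated cases contribute to $\Phi$, and we obtain
$\E|\Phi(V_b)-\Phi(\pi)|\le Cr_n$ for each fold. Therefore $\hat A-A$
differs, by at most $Cr_n$ in mean absolute value, from
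\[
\sum_{j\text{ baseline}}\Big\{1-\frac{1-Z_j}{\pi(t_j)}\Big\}.
\]
This Poisson sum has mean zero and variance at most $n/\eta$, which proves
(ii).

\subsection*{Step 6: Proof of (iii)}

Suppose that two models $\P^0,\P^1\in\mathcal P$ have data laws within total
variation distance $(1-\alpha)/4$. Suppose also that $A=0$ under $\P^0$,
while under $\P^1$ it is Poisson with mean $\lambda\ge16/(1-\alpha)$.
Coverage gives $\P^0(L'\le0)\ge1-\alpha$. Chebyshev's inequality gives
$\P^1(A<\lambda/2)\le(1-\alpha)/4$. Hence
\[
\P^1(L'\le0,\ A\ge\lambda/2)\ge(1-\alpha)/2,\qquad
\E^1(A-L')_+\ge(1-\alpha)\lambda/4 .
\]
For an estimator, take $\alpha=1/2$. If $\P^0(A'>\lambda/4)\ge1/2$, its risk
is at least $\lambda/8$. Otherwise the first inequality above applies to
$L'=A'-\lambda/4$, and its risk under $\P^1$ is at least $\lambda/16$. It
remains to construct such pairs. Rescale time so that $T=n/2$.

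\emph{Sampling error and hidden bias.} Let $\nu$ give equal mass to two
paths. One is never treated. The other is treated on the first half of each
of the $n$ consecutive intervals of length $1/2$. Start from the intensity
$ds\,\nu(dx)$, whose treated part has mass $n/8$.

Under $\P^0$, the baseline intensity is this measure with its treated part
multiplied by $\Gamma$, and there are no caused cases. Under $\P^1$, the
baseline intensity is $ds\,\nu(dx)$, and caused cases raise the treated
intensity by the factor $r=\Gamma+(1-\alpha)/\sqrt n$. In both models $H$
has density between $1$ and $3/2$, and $\pi\ge1/3$. An interval with
$H(I)\ge1$ has length at least $2/3$, and both paths are untreated on at
least a quarter of its length. So (b) holds with $\delta=1/6$. Caused cases
occur at rate at most $(r-1)/2\le1$. Both models thus lie in $\mathcal P$.

The Kullback--Leibler divergence between the two Poisson processes of
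recorded cases is at most $(n/8)(r-\Gamma)^2/\Gamma\le(1-\alpha)^2/8$. By
Pinsker's inequality their total variation distance is at most
$(1-\alpha)/4$. Here $\lambda=\{(\Gamma-1)n+(1-\alpha)\sqrt n\}/8$.

\emph{The end of the study.} Suppose that $m\ge\sqrt n$, and let $I$ be the
final stretch of length $m/2$. Take a never-treated path and a path treated
exactly on $I$. Under $\P^0$, the second path has probability $1/2$, $H$ is
Lebesgue measure, and there are no caused cases. Under $\P^1$, it has
probability $1/3$, and $H$ has density $1$ before $I$ and $3/4$ on $I$. In
addition, caused cases occur on $I$ at rate $1/4$.

Both models lie in $\mathcal P$, because $I$ has at most half the measure of
any interval of $H$-measure at least $m$. Before $I$, the two paths have
identical histories. On $I$, both models produce treated cases at rate $1/2$
and untreated cases at rate $1/2$. The data laws are therefore identical,
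and $\lambda=m/8$.

For $n\ge n_0$, both values of $\lambda$ are large enough. The larger of the
resulting lower bounds is at least $c_0r_n$. \qed

\end{document}
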